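# Knot state asymptotics from the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charles and Marché bounded the microsupport of the knot state of the figure-eight knot and of torus knots, and found its expansion near abelian representations. They used microlocal analysis of Toeplitz operators. We give a short proof whose analytic tools are the Schwarz lemma, Taylor expansion and Poisson summation for a Gaussian. The proof also improves their $O(k^{-\infty})$ decay to exponential decay.

## 1. The theorem

### 1.1 Definitions

We follow [CM1]; statement numbers refer to its arXiv version. Let $J_n(t)$ be the colored Jones polynomials of a knot $K$, normalized to equal $(t^{2n}-t^{-2n})/(t^2-t^{-2})$ for the unknot. Let $\Delta_K$ be the symmetric Alexander polynomial, with $\Delta_K(1)=1$. For a level $k\ge3$ put
$$h=\frac1{2k},\qquad \zeta=e^{2\pi ih},\qquad \{n\}=\zeta^n-\zeta^{-n},\qquad u_n=\{1\}\,J_n(-e^{i\pi/2k}).$$
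The sequence $(u_n)_{n\in\mathbb Z}$ is odd and $2k$-periodic.

Write the points of the real first homology of the peripheral torus as $(p,q)=p\mu+q\lambda$, where $\mu$ is the meridian and $\lambda$ the longitude. A compatible complex structure is given by any $\tau$ with $\operatorname{Im}\tau>0$. We identify the plane with $\mathbb C$ through the holomorphic coordinate $z$, and set
$$z=q+p/\tau,\qquad \sigma=e^{2\pi iz},\qquad t_\lambda=e^{-2\pi ipz}.$$

The *knot state* is the vector that the $SU(2)$ TQFT assigns to the knot exterior, written in the orthonormal basis of theta functions:
$$Z_k=\frac1{2i\sqrt k}\sum_{\ell\bmod 2k}u_\ell\Psi_\ell,\qquad
\Psi_\ell=\Big(\frac k{2\pi}\Big)^{1/4}\sum_{n\equiv\ell\ (2k)}e^{2\pi i(kq+n)(p+\tau q)+\pi i\tau n^2h}\,\Omega_\mu .$$
Here $\Omega_\mu=\sqrt\tau\,\Omega_\lambda$ and $\Omega_\lambda$ are constant nonzero vectors in the half-form line. All square roots are principal. The pointwise norm $|Z_k|$ is $\mathbb Z^2$-periodic.

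The *microsupport* $\operatorname{MS}(Z_k)$ is the complement of the set of points near which $Z_k=O(k^{-\infty})$ uniformly. We say that $Z_k$ has the *abelian expansion* at $(0,q_0)$ if, uniformly on a neighborhood $V$ of that point,
$$Z_k=e^{3\pi i/4}\Big(\frac k{2\pi}\Big)^{1/4}t_\lambda^k\,f(\cdot,k)\,\Omega_\lambda+O(k^{-\infty}),$$
where $f(\cdot,k)\sim\sum_jk^{-j}f_j$ in $C^\infty(V)$, the $f_j$ are holomorphic, and
$$f_0=\frac1{\sqrt2}\,\frac{\sigma-\sigma^{-1}}{\Delta_K(\sigma^2)} .$$
The other phase conventions allowed in [CM1] change only the eighth root of unity and the $f_j$ with $j\ge1$.

### 1.2 Statement

Put $D=\{p\in\mathbb Z\}$ and $I=(\frac12+\mathbb Z)\times\frac12\mathbb Z$.

**Theorem.** *Let $K$ and $X$ be one of the following.*

- **(a)** *The figure-eight knot, with $X=\{\cos2\pi p+1=\cos8\pi q-\cos4\pi q\}\setminus I$.*
- **(b)** *The $(a,b)$ torus knot, with $X=\{p+abq\in\frac12\mathbb Z\}$.*
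- **(c)** *The $(2,b)$ torus knot, with $X=\{p+2bq\in\frac12+\mathbb Z\}$.*

*Then $D\subset\operatorname{MS}(Z_k)\subset D\cup X$, and $Z_k$ has the abelian expansion at every point $(0,q_0)\notin X$. Moreover, every point outside $D\cup X$ has a neighborhood on which $Z_k=O(e^{-ck})$ for some $c>0$.*

Without its last sentence, this is the main result of Charles and Marché: cases (a), (b) and (c) are Theorems 5.8, 5.6 and 5.7 of [CM1]. The excluded values of $q_0$ are $\frac14+\frac12\mathbb Z$, $\frac1{2ab}\mathbb Z$ and $\frac1{4b}+\frac1{2b}\mathbb Z$ respectively. (In the last two sets [CM1] prints $\mathbb N$ for $\mathbb Z$; the proofs there exclude the sets given here.)

In case (a), $D\cup X$ is the lift of the image of the $SU(2)$ character variety, and the admissible $q_0$ are exactly the regular abelian points. So case (a) contains both conjectures of [CM1] for the figure-eight knot.

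### 1.3 Previous work and what is new

The only earlier proof I know is that of [CM1]. The sequels [CM2] and [C4] build on it. They describe the state on $X$ and sharpen the result for torus knots, and we do not reprove those refinements. The proof in [CM1] applies three pieces of microlocal theory to inhomogeneous recurrences for $u_n$:

1. the symbolic calculus of Toeplitz operators and the description of their Schwartz kernels [C1];
2. the action of Toeplitz operators on Lagrangian states [C2, C3];
3. propagation of singularities [CM2], to remove the points of $I$.

We keep their idea of using inhomogeneous recurrences, but need none of this theory. Lemma 1, an application of the Schwarz lemma, replaces item 1. A Taylor recursion replaces item 2, and a geometric series replaces item 3. For the figure-eight knot, [CM1] needs both a second-order recurrence and a $2\times2$ system. We use only a simpler system, which holds term by term in Habiro's sum.

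The exponential decay strengthens the theorem. Comparable decay for eigenfunctions has been obtained from the analytic Toeplitz calculus [D].

The new argument at $I$ also closes a gap in the arXiv version of [CM1]; I have not compared this step with the journal version. The propagation argument there asserts that
$$\sin(4\pi q)\,(\cos2\pi p+1-\cos8\pi q+\cos4\pi q)$$
has nonzero differential on $I$. But both factors vanish on $I$, so the differential is zero.

Our external inputs are the formulas of Morton and of Habiro and Lê for $J_n$, and the unitarity and gluing rules of the TQFT. All of these are also inputs of [CM1].

Below, $C$ and $c$ are positive constants independent of $k$, which may change from line to line.

## 2. A Gaussian transform

For a bounded sequence $w:\mathbb Z\to\mathbb C^d$, define the entire function
$$\hat w(z)=\sqrt{-i\tau h}\,\sum_{n\in\mathbb Z}w_n\,e^{\pi i\tau(z-nh)^2/h}.$$
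This is a discrete Bargmann transform. In the definition of $Z_k$, replace $n$ by $-n$ and use that $u$ is odd. The exponent becomes $-2\pi ikpz+\pi i\tau(z-nh)^2/h$, so
$$Z_k=\frac{e^{3\pi i/4}}{\sqrt2}\Big(\frac k{2\pi}\Big)^{1/4}t_\lambda^k\,\hat u\;\Omega_\lambda. \tag{1}$$

Put $\kappa=\pi\operatorname{Im}(-1/\tau)>0$, so that $\pi\operatorname{Im}z=-\kappa p$. We measure functions with the weight $|t_\lambda^k|=e^{-\kappa p^2/h}\le1$:
$$\|F\|_z=e^{-\kappa p^2/h}\,|F(z)|,\qquad \|F\|_V=\sup_{z\in V}\|F\|_z .$$

We need three formulas. First, $\tau(z-nh)^2=\tau(q-nh)^2+2p(q-nh)+p^2/\tau$, which gives
$$\|\hat w\|_z\le\sqrt{|\tau|h}\,\sum_n|w_n|\,e^{-\pi(\operatorname{Im}\tau)(q-nh)^2/h}\le C\sup_n|w_n|. \tag{2}$$

Second, let $e_j(z)=e^{2\pi ijz-\pi ij^2h/\tau}$. For $r\in\mathbb Z$, Poisson summation shows that the transform of the sequence $n\mapsto\zeta^{rn}$ is
$$\sum_{j\equiv r\ (2k)}e_j,\qquad\text{where}\qquad\|e_j\|_z=e^{-\kappa(p-jh)^2/h}. \tag{3}$$
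The centers $jh$ of these Gaussians form the set $rh+\mathbb Z$.

Third, let $(M^rL^sw)_n=\zeta^{rn}w_{n+s}$. For a holomorphic function $F$, define
$$(M^rL^sF)(z)=e_r(z)\,F(z+h\omega_{rs}),\qquad \omega_{rs}=s-r/\tau. \tag{4}$$
Shifting the index and expanding the square shows that the transform of $M^rL^sw$ is $M^rL^s\hat w$.

**Reduction.** The theorem follows from two assertions.

- **(A)** Each point outside $D\cup X$ has a neighborhood $V$ with $\|\hat u\|_V=O(e^{-ck})$.
- **(B)** Each point $(0,q_0)\notin X$ has a neighborhood $V$ carrying bounded holomorphic functions $F_j$, with $F_0=(\sigma-\sigma^{-1})/\Delta_K(\sigma^2)$, such that $\|\hat u-\sum_{j<N}h^jF_j\|_V=O(h^N)$ for every $N$.

By (1), assertion (A) gives the exponential decay and hence the upper bound on the microsupport.

Given (B), let $\sqrt2\,f(\cdot,k)$ be the sum of the $h^jF_j$ over those $j\le k$ with $\sup_V|F_j|\le k$. For fixed $N$ and large $k$, every $j\le N$ occurs. The remaining terms total at most $\sum_{j>N}kh^j\le h^N$. So $\sqrt2f\sim\sum h^jF_j$ uniformly on $V$, and hence in $C^\infty(V)$ by Cauchy's estimates. With (1), this is the abelian expansion.

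Finally, $F_0$ has isolated zeros and $X$ meets the line $p=0$ in a discrete set. So $|Z_k(0,q)|\to\infty$ for a dense set of $q$. The microsupport is closed and periodic, so it contains $D$.

## 3. Solving a recurrence where its symbol is invertible

Consider a finite sum $P=\sum C_{rs}(\zeta)M^rL^s$, where the $C_{rs}$ are fixed $d\times d$ matrices of Laurent polynomials. Its *symbol* is
$$\mathsf P(x,y)=\sum C_{rs}(1)\,x^ry^s .$$
Call $P$ *elliptic* at $(p,q)$ if $\mathsf P(e^{2\pi iq},e^{2\pi ip})$ is invertible. Let $V_\delta$ be the open disc of radius $\delta$ about a fixed point $z_0$.

The shifts in (4) have size $O(h)$. The next lemma rests on the fact that such small shifts act almost as scalars on holomorphic functions.

**Lemma 1.** *Suppose $P$ is elliptic on $V_{3\rho}$. There are $C,c>0$ such that, for all large $k$ and all holomorphic $F:V_{3\rho}\to\mathbb C^d$,*
$$\|F\|_{V_\rho}\le C\,\|PF\|_{V_{2\rho}}+Ce^{-ck}\,\|F\|_{V_{2\rho}} .$$

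*Proof.* Let $T>\max|\omega_{rs}|$ be a constant, to be chosen below, and let $h$ be small in terms of $T$ and $\rho$. Fix $z\in V_{2\rho}$, with coordinates $(p,q)$. For $|\omega|\le T$ put
$$\phi(\omega)=e^{-\kappa p^2/h}\,e^{-2\pi ip\omega}\,F(z+h\omega),\qquad S=\max_{|\omega|\le T}\|F\|_{z+h\omega}.$$
The $p$-coordinate of $z+h\omega$ is $p+h\eta$, where $\eta=-\pi\operatorname{Im}\omega/\kappa$. Therefore
$$|\phi(\omega)|=e^{\kappa h\eta^2}\,\|F\|_{z+h\omega}\le2S .$$
As $\phi$ is holomorphic, the Schwarz lemma gives
$$|\phi(\omega)-\phi(0)|\le4S|\omega|/T .$$

By (4),
$$e^{-\kappa p^2/h}(PF)(z)=\sum C_{rs}(\zeta)\,e^{-\pi ir^2h/\tau}\,e^{2\pi i(rq+sp)}\,\phi(\omega_{rs}).$$
The right side differs from $\mathsf P(e^{2\pi iq},e^{2\pi ip})\,\phi(0)$ by at most $C(T^{-1}+h)S$. The inverse of the symbol is bounded on $V_{2\rho}$, and $|\phi(0)|=\|F\|_z$. Hence
$$\|F\|_z\le C\|PF\|_z+C(T^{-1}+h)S,$$
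with $C$ independent of $T$, $z$ and $F$.

Choose $T$ large, and then $h$ small, so that $C(T^{-1}+h)\le\frac12$. For every $\delta\le2\rho$ we get
$$\|F\|_{V_\delta}\le C\|PF\|_{V_{2\rho}}+\tfrac12\|F\|_{V_{\delta+Th}} .$$
Start from $\delta=\rho$ and apply this $\lfloor\rho/(Th)\rfloor=\lfloor2\rho k/T\rfloor$ times. ∎

Call a family of sequences $w=w^{(k)}$ *polynomially bounded* if $\sup_n|w_n|\le k^C$ for all large $k$.

**Proposition 2.** *Let $w$ be polynomially bounded and satisfy $(Pw)_n=R(\zeta,\zeta^n)$ for all $n\in\mathbb Z$, where $R$ is a fixed vector of Laurent polynomials. Suppose $P$ is elliptic at $z_0=(p_0,q_0)$. Then the following hold on some disc $V$ about $z_0$.*

1. *If $p_0\notin\mathbb Z$, then $\|\hat w\|_V=O(e^{-ck})$.*
2. *If $p_0=0$, there are bounded holomorphic functions $F_j$ on $V$, with $F_0=\mathsf P(\sigma,1)^{-1}R(1,\sigma)$, such that $\|\hat w-\sum_{j<N}h^jF_j\|_V=O(h^N)$ for every $N$.*

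*Proof.* Take $V=V_\rho$, with $\rho$ so small that $P$ is elliptic on $V_{3\rho}$. By (2), $\|\hat w\|_{V_{2\rho}}$ grows at most polynomially in $k$. Write $R(\zeta,x)=\sum_rR_r(\zeta)x^r$. By (3) and (4),
$$P\hat w=\sum_rR_r(\zeta)\sum_{j\equiv r\ (2k)}e_j. \tag{5}$$

*Case 1.* Shrink $\rho$ so that $V_{3\rho}$ misses $D$. The centers of the Gaussians in (5) lie within $O(h)$ of $\mathbb Z$. So $\|P\hat w\|_{V_{2\rho}}=O(e^{-ck})$, and Lemma 1 gives the claim.

*Case 2.* Shrink $\rho$ so that, on $V_{3\rho}$, we have $|p|<\frac12$ and $\mathsf P(\sigma,1)$ is invertible. The terms of (5) with $j\ne r$ then have exponentially small sum:
$$\|P\hat w-G_0\|_{V_{2\rho}}=O(e^{-ck}),\qquad\text{where }G_0=\sum_rR_r(\zeta)\,e_r .$$

Now regard $h$ as a complex variable, with $\zeta=e^{2\pi ih}$. Then $G_0$ is entire in $(z,h)$ and equals $R(1,\sigma)$ at $h=0$. If $F(z)$ is holomorphic on $V_{3\rho}$, then (4) shows that $PF$ is holomorphic in $(z,h)$ near $V_{3\rho}\times\{0\}$ and equals $\mathsf P(\sigma,1)F$ at $h=0$. Define recursively
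$$F_j=\mathsf P(\sigma,1)^{-1}\,G_j|_{h=0},\qquad G_{j+1}=\frac{G_j-PF_j}{h}.$$
The numerator vanishes at $h=0$. So each $F_j$ is holomorphic on $V_{3\rho}$, and each $G_j$ is holomorphic near $V_{3\rho}\times\{0\}$. Telescoping gives
$$G_0-P\sum_{j<N}h^jF_j=h^NG_N=O(h^N)\quad\text{uniformly on }V_{2\rho}.$$
Since the weight is at most $1$, Lemma 1 applied to $\hat w-\sum_{j<N}h^jF_j$ finishes the proof. ∎

## 4. Torus knots

Morton's formula [Mo] states that, for $n\ge0$,
$$u_n=\sum_{s=1-n,\,3-n,\dots,\,n-1}\zeta^{ab(s^2+1-n^2)/2}\big(\zeta^{1-(a+b)s}-\zeta^{-1-(a-b)s}\big). \tag{6}$$
Thus $|u_n|\le2|n|$, and by periodicity $u$ is polynomially bounded. The two recurrences below are due to Hikami [Hi].

**Case (b).** For $n\ge1$, the sums for $\zeta^{abn}u_{n+1}$ and $\zeta^{-abn}u_{n-1}$ have the same summand. The first has the additional terms $s=\pm n$. Hence
$$\zeta^{abn}u_{n+1}-\zeta^{-abn}u_{n-1}=\zeta\big(\zeta^{(a+b)n}+\zeta^{-(a+b)n}\big)-\zeta^{-1}\big(\zeta^{(a-b)n}+\zeta^{(b-a)n}\big).$$
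This also holds at $n=0$, and both sides are even in $n$, so it holds for all $n$.

The symbol is $x^{ab}y-x^{-ab}y^{-1}$, so the operator is elliptic exactly off $X$. Proposition 2 gives (A) and (B), with
$$F_0=\frac{(\sigma^a-\sigma^{-a})(\sigma^b-\sigma^{-b})}{\sigma^{ab}-\sigma^{-ab}}=\frac{\sigma-\sigma^{-1}}{\Delta_K(\sigma^2)} .$$

**Case (c).** For $a=2$, the two terms in (6) interleave:
$$u_n=\zeta^{b(1-n^2)}\sum_{s=1-n}^{n}(-1)^{s+n-1}\zeta^{bs(s-1)-2s+1}.$$
In the following combination, all terms cancel except those with $s=-n$ and $s=n+1$:
$$\zeta^{bn}u_{n+1}+\zeta^{-b(n+1)}u_n=\{2n+1\}.$$
Both sides change sign under $n\mapsto-n-1$, so this holds for all $n$.

The symbol is $x^by+x^{-b}$, so again the operator is elliptic exactly off $X$. Proposition 2 gives (A) and (B), with
$$F_0=\frac{\sigma^2-\sigma^{-2}}{\sigma^b+\sigma^{-b}}=\frac{\sigma-\sigma^{-1}}{\Delta_K(\sigma^2)} .$$

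## 5. The figure-eight knot

### 5.1 The recurrence

For $m\ge0$ put
$$A_m(n)=\prod_{j=-m}^{m}\{n+j\},\qquad B_m(n)=\zeta^{n-m}\prod_{j=1-m}^{m}\{n+j\}.$$
Both vanish for $m>|n|$. The formula of Habiro and Lê (see [Ha, Ma]) is
$$u_n=\sum_{m\ge0}A_m(n).$$
It holds for all $n\in\mathbb Z$, since both sides are odd. Define $v_n=\sum_{m\ge0}B_m(n)$.

Expanding the braces gives
$$\{n+m+1\}+\zeta^{2n+1}\{n-m\}=\zeta^{n-m}\{2n+1\},$$
$$\zeta^{n-m}\{n+m\}+\zeta^{-n-m}\{n-m\}=\{2n\}.$$
Multiply the first identity by $\prod_{j=1-m}^m\{n+j\}$ and sum over $m\ge0$. Multiply the second by $A_{m-1}(n)$, sum over $m\ge1$, and add $B_0(n)+\zeta^{1-2n}B_0(n-1)=\zeta^n+\zeta^{-n}$. The results are
$$u_{n+1}+\zeta^{2n+1}u_n=\{2n+1\}\,v_n, \tag{7}$$
$$v_n+\zeta^{1-2n}v_{n-1}=\{2n\}\,u_n+\zeta^n+\zeta^{-n}. \tag{8}$$

### 5.2 Polynomial bounds

For $u$ we use Garoufalidis's argument [G], as does [CM1]. Write $\mathrm{RT}_k$ for the TQFT of [BHMV]. Its spaces are Hilbert spaces on which mapping classes act unitarily, and gluing along a boundary corresponds to the inner product, up to a phase. Also $|\mathrm{RT}_k(\#^g\,S^1\times S^2)|=\big(\sqrt{2/k}\,\sin(\pi/k)\big)^{1-g}$.

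Let $Y$ be the double of the knot exterior. Fix a Heegaard splitting of $Y$ into two copies of a handlebody $H$ of genus $g$. The double of $H$ is $\#^g\,S^1\times S^2$, so the Cauchy–Schwarz inequality gives
$$\frac1{4k}\sum_{\ell\bmod2k}|u_\ell|^2=|\mathrm{RT}_k(Y)|\le\langle\mathrm{RT}_k(H),\mathrm{RT}_k(H)\rangle=\big(\sqrt{2/k}\,\sin(\pi/k)\big)^{1-g}.$$
Thus $u$ is polynomially bounded.

If $\{2n+1\}\neq0$, then $|\{2n+1\}|\ge4/k$, and (7) bounds $v_n$. Otherwise $\{2n-1\}\ne0$, because $k\ge3$. In that case (7) bounds $v_{n-1}$ and (8) bounds $v_n$. So $v$ is polynomially bounded too.

### 5.3 Points outside $I$

Equations (7) and (8) form a system for $w=(u,v)$ with
$$\mathsf P(x,y)=\begin{pmatrix}y+x^2&x^{-2}-x^2\\x^{-2}-x^2&1+x^{-2}y^{-1}\end{pmatrix},\qquad R=\begin{pmatrix}0\\x+x^{-1}\end{pmatrix}.$$
Its determinant is $y+y^{-1}+2+x^2+x^{-2}-x^4-x^{-4}$. At $(x,y)=(e^{2\pi iq},e^{2\pi ip})$ this equals
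$$2(\cos2\pi p+1+\cos4\pi q-\cos8\pi q),$$
so the system is elliptic exactly off $X\cup I$. Proposition 2 therefore gives (A) at all points not in $I$.

It also gives (B). Indeed, $\det\mathsf P(\sigma,1)=(\sigma+\sigma^{-1})^2(3-\sigma^2-\sigma^{-2})$, so the first component of $\mathsf P(\sigma,1)^{-1}R(1,\sigma)$ is
$$\frac{(\sigma^2-\sigma^{-2})(\sigma+\sigma^{-1})}{(\sigma+\sigma^{-1})^2(3-\sigma^2-\sigma^{-2})}=\frac{\sigma-\sigma^{-1}}{\Delta_K(\sigma^2)} .$$

### 5.4 Points of $I$

Let $(p_0,q_0)\in I$, and let $V$ be the rectangle $|p-p_0|<\frac14$, $|q-q_0|<\frac1{32}$. We use the fact, also exploited by Murakami [Mu], that Habiro's sum converges geometrically for small colors.

For $0\le j\le|n|\le k/8$,
$$|\{n+j\}\{n-j\}|=4\sin^2\frac{\pi n}k-4\sin^2\frac{\pi j}k\le\theta,\qquad\text{where }\theta=4\sin^2\frac\pi8<1 .$$
Recall that $A_m(n)=0$ for $m>|n|$. Also $|A_m|$ is $k$-periodic and $q_0\in\frac12\mathbb Z$. It follows that
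$$|A_m(n)|\le2\theta^m\quad\text{for all }m,\text{ whenever }|nh-q_0|\le\tfrac1{16}. \tag{9}$$

Fix $0<\varepsilon<\frac18$ and put $N=\lfloor\varepsilon k\rfloor$. Split $u=u'+u''$, where $u'=\sum_{m<N}A_m$. In the next two estimates, $c_0>0$ depends only on $\tau$.

Multiplying out the products writes $u'_n$ as a sum of at most $4^N$ terms $\gamma\zeta^{rn}$, with $|\gamma|=1$ and $|rh|\le\varepsilon$. On $V$, the coordinate $p$ is at distance at least $\frac18$ from $rh+\mathbb Z$. So (3) gives
$$\|\widehat{u'}\|_V\le C\,4^Ne^{-c_0k}.$$

By (9), $|u''_n|\le C\theta^N$ when $|nh-q_0|\le\frac1{16}$. For all other $n$ we have $|u''_n|\le k^C+4^N$, and $|q-nh|\ge\frac1{32}$ on $V$. So (2) gives
$$\|\widehat{u''}\|_V\le C\theta^N+C(k^C+4^N)e^{-c_0k}.$$

Choose $\varepsilon$ with $\varepsilon\log4<c_0$. Both bounds are then exponentially small in $k$. This proves (A) at the points of $I$ and completes the proof of the theorem. ∎

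## References

- [BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995), 883–927.
- [C1] L. Charles, *Berezin–Toeplitz operators, a semi-classical approach*, Comm. Math. Phys. 239 (2003), 1–28.
- [C2] L. Charles, *Quasimodes and Bohr–Sommerfeld conditions for the Toeplitz operators*, Comm. Partial Differential Equations 28 (2003), 1527–1566.
- [C3] L. Charles, *Symbolic calculus for Toeplitz operators with half-forms*, J. Symplectic Geom. 4 (2006), 171–198.
- [C4] L. Charles, *Torus knot state asymptotics*, arXiv:1107.4692.
- [CM1] L. Charles, J. Marché, *Knot state asymptotics I: AJ conjecture and abelian representations*, Publ. Math. IHÉS 121 (2015), 279–322; arXiv:1107.1645.
- [CM2] L. Charles, J. Marché, *Knot state asymptotics II: Witten conjecture and irreducible representations*, Publ. Math. IHÉS 121 (2015), 323–361.
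- [D] A. Deleporte, *Toeplitz operators with analytic symbols*, arXiv:1812.07202.
- [G] S. Garoufalidis, *Applications of TQFT invariants in low dimensional topology*, Topology 37 (1998), 219–224.
- [Ha] K. Habiro, *On the quantum $sl_2$ invariants of knots and integral homology spheres*, Geom. Topol. Monogr. 4 (2002), 55–68.
- [Hi] K. Hikami, *Difference equation of the colored Jones polynomial for torus knot*, Internat. J. Math. 15 (2004), 959–965.
- [Ma] G. Masbaum, *Skein-theoretical derivation of some formulas of Habiro*, Algebr. Geom. Topol. 3 (2003), 537–556.
- [Mo] H. Morton, *The coloured Jones function and Alexander polynomial for torus knots*, Math. Proc. Cambridge Philos. Soc. 117 (1995), 129–135.
- [Mu] H. Murakami, *The colored Jones polynomials and the Alexander polynomial of the figure-eight knot*, arXiv:math/0502428.
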